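\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Fn}[1]{\|#1\|_{\mathrm F}}
\DeclareMathOperator{\dist}{dist}
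\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Exact minimisers for the reverse Littlewood--Offord problem]
{Exact minimisers for the reverse Littlewood--Offord problem in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck proved in 1983 that a randomly signed sum of $n$ unit vectors in $\RR^d$ has length at most $r$ with probability $\Omega(n^{-d/2})$ whenever $r\ge\sqrt d$. Copies of an orthonormal basis are the natural candidates for minimising this probability, but Hollom, Portier, and Souza showed that they do not do so at $r=\sqrt d$ for any $d\ge2$. We prove that in every sufficiently high dimension they are exact minimisers on an infinite sequence of intervals of radii. Namely, if $m>d$ is any integer congruent to $d$ modulo $8$, if $r^2$ is slightly less than $m$, and if $n\equiv d\pmod 2$ is large, then the minimum is attained by repeating each vector of an orthonormal basis an odd number of times. This is a reverse counterpart of a theorem of Frankl and F\"uredi. It follows that the same configuration is asymptotically optimal at every radius, up to a change of $8$ in the value of $r^2$.
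\end{abstract}

\maketitle

\section{Introduction}

Given a sequence $V=(v_1,\dots,v_n)$ of unit vectors in $\RR^d$, let $\sigma_V=\eps_1v_1+\dots+\eps_nv_n$, where the $\eps_i$ are independent uniform signs. The question of how likely $\sigma_V$ can be to fall in a ball of given radius goes back to Littlewood and Offord~\cite{LO}, and it has exact answers. Erd\H{o}s~\cite{Er} showed that equal vectors are extremal when $d=1$, and Kleitman~\cite{Kl} did so in all dimensions for radii less than $1$. For general radii the statement is false. Nevertheless, Frankl and F\"uredi~\cite{FF} proved that it holds for large $n$ whenever the radius is slightly greater than an integer, and Tao and Vu~\cite{TV} later found the sharp width of these intervals.

The \emph{reverse} problem, which also originates in~\cite{Er}, asks how unlikely it can be for $\sigma_V$ to fall in a ball about the origin. Writing $|\cdot|$ for the Euclidean norm, the object of study is
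\[
F_{d,r}(n)=\inf_{V\in(\mathbb S^{d-1})^n}\PP\big(|\sigma_V|\le r\big).
\]
Its order of magnitude was found by Beck~\cite{Be}.

\begin{theorem}[Beck]
For each $d\ge1$ there is $c_d>0$ such that $F_{d,\sqrt d}(n)\ge c_dn^{-d/2}$ for all $n$.
\end{theorem}

Beck asked whether, in the plane, the minimum is attained by copies of two orthogonal vectors, and He, Ju\v{s}kevi\v{c}ius, Narayanan, and Spiro~\cite{HJNS} conjectured that it is. Hollom, Portier, and Souza~\cite{HPS} refuted this, and showed that for no $d\ge2$ are copies of an orthonormal basis optimal at radius $\sqrt d$. This left the problem without a conjectured minimiser, and they posed it in the following general form~\cite[Problem 7.3]{HPS}.

\begin{problem}[Hollom, Portier, and Souza]\label{prob}
For $d\ge2$ and $r\ge0$, find $f^0_{d,r}$ and $f^1_{d,r}$, where $f^i_{d,r}$ is the lower limit of $n^{d/2}F_{d,r}(n)$ as $n\to\infty$ with $n\equiv d+i\pmod2$.
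\end{problem}

We are not aware of any nonzero value of these quantities in the literature. Our main result gives infinitely many of them in each high dimension, and identifies a minimiser for finite $n$.

Call $V$ an \emph{odd frame} if it consists of an odd number of copies of each vector of an orthonormal basis. In that basis $\sigma_V$ takes values in $\cO_d=(2\ZZ+1)^d$, and so $|\sigma_V|^2\equiv d\pmod 8$. Let $R_d(m)$ be the number of $z\in\cO_d$ with $|z|^2<m$.

\begin{theorem}\label{thm:main}
There is an absolute constant $d_0$ with the following property. For every $d\ge d_0$ and every integer $m>d$ with $m\equiv d\pmod8$, there are $\eta>0$ and $n_0$ such that, whenever $m-\eta\le r^2<m$ and $n\ge n_0$, the following hold.
\begin{enumerate}
\item If $n\equiv d\pmod2$, then $F_{d,r}(n)$ is attained by an odd frame, and
\[
f^0_{d,r}=(2d/\pi)^{d/2}R_d(m).
\]
\item If $n\not\equiv d\pmod 2$, then $n^{d/2}F_{d,r}(n)\ge(1+\eta)(2d/\pi)^{d/2}R_d(m)$.
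\end{enumerate}
\end{theorem}

For instance, when $r^2$ is slightly less than $d+8$, the best asymptotic constant is exactly $(8d/\pi)^{d/2}$. As in the forward problem, some restriction on the radius is necessary, in this case by the result of~\cite{HPS} quoted above. Since $d_0$ does not depend on $m$, the radii covered by Theorem~\ref{thm:main} are close enough together to control all the others.

\begin{corollary}\label{cor:all}
For all $d\ge d_0$ and all $r\ge0$,
\[
\#\{z\in\cO_d:|z|^2\le r^2-8\}\ \le\ (2d/\pi)^{-d/2}f^0_{d,r}\ \le\ \#\{z\in\cO_d:|z|^2\le r^2\},
\]
and the lower bound also holds for $f^1_{d,r}$. If $r^2\ge2d$, the two bounds differ by a factor $1+O(d/r^2)$, with an absolute implied constant.
\end{corollary}

The proof starts from the fact that, near the origin, $\sigma_V$ looks like a mixture of translates of a lattice. We must then show that no such translate has fewer points in the ball than $\cO_d$, after normalising by covolume. Two effects favour $\cO_d$. First, it minimises every Gaussian sum, and we turn this into a bound on a smoothed point count by revealing one coordinate at a time. Second, the squared norms of the lattice points are nearly periodically distributed with period $8$. The true count is therefore smallest, relative to the smoothed one, when these norms are all congruent to $m$. We show that a competitor which matches $\cO_d$ in both respects is a small perturbation of it. Any such perturbation loses, since it moves a constant proportion of the points with $|z|^2=m$ into the ball.

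\subsection{Related work}

Recent progress on the reverse problem concerns radii at most $\sqrt d$. Besides~\cite{HJNS,HPS}, Hollom and Sorkin~\cite{HS} showed that the parity of $n$ matters in every dimension, and Zhao and Li~\cite{ZL} proved that $F_{d,\sqrt{d-1}}(n)>0$ when $n\not\equiv d\pmod 2$.

Several of our tools are adapted from elsewhere. The passage to lattices uses the Fourier method of Esseen and Hal\'asz~\cite{Ha}, and is close in spirit to a local limit theorem of Dolgopyat~\cite{Do}. Pairing nearly equal vectors is the method of~\cite{HJNS}. Our way of sampling a lattice point is a variant of Klein's algorithm~\cite{Kn}. The minor arc estimate in the appendix follows the multiplicative inequality of Bentkus and G\"otze~\cite{BG}; see also G\"otze~\cite{Go}. Minima of shifted Gaussian sums over lattices are studied in~\cite{BMVZ,BFS}.

\subsection{Structure}

Section~\ref{sec:prelim} fixes notation and states two counting estimates, which are proved in Appendix~\ref{app}. In Section~\ref{sec:reduction} we deduce our results from Theorem~\ref{thm:lattice}, a statement about periodic measures. Sections~\ref{sec:walk} and~\ref{sec:odd} prepare for its proof, which is given in Section~\ref{sec:proof}. Open problems are collected in Section~\ref{sec:open}.

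\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive constants. In Section~\ref{sec:reduction} they may depend on the dimension; elsewhere they do not. Many arguments run along a sequence of hypothetical counterexamples, and we pass to subsequences freely. Then \emph{with high probability} means with probability $1-o(1)$, and $O_\PP$ and $o_\PP$ denote bounds in probability. The Frobenius norm is $\Fn{\cdot}$.

\begin{lemma}\label{lem:bonami}
If $Y$ is a polynomial of degree at most two in independent uniform signs, with mean zero and variance $\varsigma^2$, then $\PP(Y\le-\varsigma/36)\ge36^{-2}$.
\end{lemma}
\begin{proof}
Bonami's inequality $\EE Y^4\le81\varsigma^4$ (see~\cite[Chapter 9]{OD}) and H\"older's inequality give $\EE|Y|\ge\varsigma/9$. Hence $\varsigma/18\le\EE\max\{-Y,0\}\le\varsigma/36+\varsigma\,\PP(Y\le-\varsigma/36)^{1/2}$.
\end{proof}

A \emph{grid} in $\RR^k$ is a translate $X$ of the lattice spanned by the columns of an upper triangular matrix with diagonal entries $\ell_1,\dots,\ell_k\in(0,2]$. Each point of $X$ has \emph{mass} $\ell_1\cdots\ell_k$, and $N(X,u)$ is the mass of $\{x\in X:|x|^2<u\}$. Thus $N(\cO_d,m)=2^dR_d(m)$. A one-dimensional grid is a \emph{progression}. Once the coordinates $x_{j+1},\dots,x_k$ of a point of $X$ are fixed, the possible values of $(x_1,\dots,x_j)$ form a grid in $\RR^j$, called a \emph{fibre}, and those of $x_j$ form a progression with spacing $\ell_j$.

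If $B$ is upper triangular with unit columns and positive diagonal, and $\alpha\in[-1,1]^k$, we write $X(B,\alpha)=B(\cO_k+\alpha)$. This is a grid with $\ell_i=2B_{ii}$, and
\begin{equation}\label{eq:frob}
\Fn{B-\Id}^2=\sum_i(2-\ell_i).
\end{equation}

For a grid $X$, let $Z_X(s)=\ell_1\cdots\ell_k\sum_{x\in X}e^{-s|x|^2}$. Put $Z=Z_{\cO_1}$, and define the \emph{excess} of a progression $P$ to be $\omega_P(s)=Z_P(s)/Z(s)-1$.

\begin{lemma}\label{lem:theta}
Let $P=\frac\ell2(\cO_1+b)$ with $0<\ell\le2$ and $|b|\le1$. Then $\omega_P(s)$ is nonnegative and nondecreasing in $s>0$. For $s$ in a fixed compact subset of $(0,\infty)$, we have $\omega_P(s)\ge c(2-\ell+b^2)$.
\end{lemma}
\begin{proof}
With $q=e^{-\pi^2/(s\ell^2)}$, Poisson summation and Jacobi's triple product give
\begin{equation}\label{eq:jacobi}
\sqrt{\frac s\pi}\,Z_P(s)=\sum_{j\in\ZZ}(-1)^jq^{j^2}e^{i\pi jb}
=\prod_{j\ge1}\tanh\Big(\frac{j\pi^2}{2s\ell^2}\Big)\prod_{j\ge1\text{ odd}}\Big(1+\frac{4q^j\sin^2(\pi b/2)}{(1-q^j)^2}\Big).
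\end{equation}
The last product is at least $1$ and is nondecreasing in $s$. For $\lambda=4/\ell^2\ge1$, the quantity $\log\tanh(\lambda x)-\log\tanh x=\int_1^\lambda\frac{2x}{\sinh(2tx)}\,dt$ is nonnegative and nonincreasing in $x$, which deals with the first product. The factors with $j=1$ give the final assertion.
\end{proof}

Let $L=\log Z$. For $y>1$, let $s=s(y)$ be the solution of $-L'(s)=y$, and set
\[
I(y)=sy+L(s)=\min_{t>0}\big(ty+L(t)\big).
\]
Then $I'=s$ and $I''=-1/L''(s)$. By \eqref{eq:jacobi}, the function $\sqrt{s/\pi}\,Z(s)$ decreases from $1$, so $s\ge1/(2y)$ and $I(y)\le\frac12\log(2\pi ey)$. The same formula shows that both inequalities are equalities up to $O(e^{-cy})$ as $y\to\infty$, and that $\omega_P(s)=O(e^{-cy})$. For $y$ bounded away from $1$ we have $s\asymp1/y$, $L''(s)\asymp y^2$ and $I'''(y)=O(y^{-3})$.

Let $\kappa_k$ be the volume of the unit ball of $\RR^k$. Our smooth model for $N(\cO_k,u)$ is
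\[
\Psi_k(u)=\gamma_ke^{kI(u/k)},\qquad\text{where }\gamma_k=\kappa_k\Big(\frac{k}{2\pi e}\Big)^{k/2}\sim\frac1{\sqrt{\pi k}},
\]
with $\Psi_k(u)=0$ for $u\le k$. The normalisation is chosen so that
\begin{equation}\label{eq:vol}
\big(1-Cke^{-cu/k}\big)\kappa_ku^{k/2}\le\Psi_k(u)\le\kappa_ku^{k/2}.
\end{equation}

We need two estimates for grids which are nearly cubic but arbitrarily translated. In the first, $A(y)=8(e^{8s}-1)^{-1}(2L''(s))^{-1/2}$ with $s=s(y)$.

\begin{proposition}\label{prop:bounded}
Let $k\to\infty$, with $y=u/k$ in a fixed compact subset of $(1,\infty)$. Uniformly in $\alpha\in[-1,1]^k$,
\[
N(\cO_k+\alpha,u)\ge\big(1+c\min\{1,|\alpha|^2\}-o(1)\big)A(y)\Psi_k(u).
\]
If $u\equiv k\pmod8$, then $N(\cO_k,u)=(1+o(1))A(y)\Psi_k(u)$.
\end{proposition}

For the second, put $\bar N(X,u)=\frac18\int_0^8N(X,u-t)\,dt$, so that $\bar N\le N$.

\begin{proposition}\label{prop:unbounded}
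Let $0<\delta<1$, let $K$ be large in terms of $\delta$, and let $\Fn{B-\Id}$ and $1/y$ be small in terms of $K$. Then $X=X(B,\alpha)\subseteq\RR^K$ and $u=Ky$ satisfy the following.
\begin{enumerate}
\item $\big|\bar N(X,u)/\Psi_K(u)-1+2/y\big|\le\delta/y$.
\item The points $x\in X$ with $|x|^2<u$ and $\dist(|x|^2-u,8\ZZ)\ge\delta$ have mass at most
\[
C\delta^{-1}y\big(N(X,u)-\bar N(X,u)\big)+\delta\Psi_K(u).
\]
\end{enumerate}
\end{proposition}

\section{From signed sums to lattice points}\label{sec:reduction}

Call $(\nu,\mu)$ an \emph{admissible pair} if
\begin{itemize}
\item $\nu$ is a probability measure on $\mathbb S^{d-1}$ for which $\Sigma=\int vv\T d\nu(v)$ is nonsingular;
\item $\mu$ is a locally finite measure on $\RR^d$, invariant under translation by $2v$ for all $v\in\supp\nu$, with average density $1$.
\end{itemize}
The pair is \emph{standard} if, in some orthonormal basis, $\nu(\{\pm e_i\})=1/d$ for all $i$ and $\mu=2^d\sum_{z\in\cO_d}\delta_z$.

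\begin{theorem}\label{thm:lattice}
If $d\ge d_0$, $m>d$ and $m\equiv d\pmod8$, then every admissible pair that is not standard satisfies
\[
\mu\big(\{|x|^2<m\}\big)>\det(d\Sigma)^{1/2}N(\cO_d,m).
\]
\end{theorem}

The link with signed sums is the following lemma.

\begin{lemma}\label{lem:local}
Fix $d$ and let $n\to\infty$. Suppose that the empirical measure of $V=V_n$ tends to $\nu$, and let $\Sigma=\int vv\T d\nu(v)$. Let $\mu_n$ be $n^{d/2}$ times the law of $\sigma_V$.
\begin{enumerate}
\item If $\Sigma$ is singular, then $\mu_n(\{|x|^2\le d+1\})\to\infty$.
\item Otherwise, a subsequence of $\mu_n$ tends vaguely to $\det(2\pi\Sigma)^{-1/2}\mu$, with $(\nu,\mu)$ admissible.
\item If this pair is standard then, after negating some vectors, $V$ splits for large $n$ into $d$ classes of odd sizes $n/d+o(n)$, and there are $u_k\to e_k$ with $\sum_i|v_i-u_{k(i)}|^2\to0$, where $k(i)$ is the class of $v_i$.
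\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma$ be any randomly signed sum of vectors of length at most $1$, with covariance $Q$. For $|\xi|\le1$, its characteristic function lies between $e^{-\xi\T Q\xi}$ and $e^{-\xi\T Q\xi/2}$. Fix a nonzero Schwartz function $h\ge0$ whose Fourier transform is nonnegative and supported in the unit ball. Then $\EE h(\sigma-x)\le\EE h(\sigma)\asymp\det(\Id+Q)^{-1/2}$ for all $x$. Using this and the decay of $h$, we obtain $\rho=\rho(d)$ with
\begin{equation}\label{eq:conc}
\sup_x\PP(|\sigma-x|\le1)\le C\det(\Id+Q)^{-1/2},\qquad\PP(|\sigma|\le\rho)\ge c\det(\Id+Q)^{-1/2}.
\end{equation}

(i) Remove from $V$ a basis of its span of maximal volume, and repeat this $M=\lceil\rho\sqrt d\rceil$ times in all. Let $V'$ consist of the removed vectors and $V''$ of the rest, and let $D$ be the convex hull of $\pm V''$. By Cramer's rule, $MD$ lies in the zonotope $\sum_{v\in V'}[-v,v]$. Every point of this zonotope is within $\sqrt d$ of a signed sum of $V'$, by a lemma of Beck~\cite[Lemma 2.2]{Be} (reproved in~\cite[Section 3]{HS}).

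Fix a small $\tau>0$ and let $D_\tau$ be the $\tau$-neighbourhood of $D$. John's theorem gives an ellipsoid $\mathcal E$ with $D_\tau\subseteq\mathcal E\subseteq\sqrt dD_\tau$. Apply \eqref{eq:conc} to $V''$ in the norm with unit ball $\mathcal E$. As $\mathcal E$ contains a ball of radius $\tau$, we find that $\sigma_{V''}\in\rho\mathcal E$ with probability at least $c\tau^d\det(\Id+Q)^{-1/2}$, where $Q$ is the covariance of $\sigma_{V''}$. On this event some choice of signs on $V'$ gives $|\sigma_V|\le\sqrt d+M\tau\le\sqrt{d+1}$. Since $V'$ has bounded size and $\det(\Id+Q)=o(n^d)$, this proves (i).

(ii) By \eqref{eq:conc}, the $\mu_n$ are uniformly bounded on unit balls, so a subsequence converges vaguely and as tempered distributions. Let $\varphi_n(\xi)=\prod_i\cos\ip{\xi}{v_i}$. Split $V$ into two halves, each with covariance at least $cn\Id$, and let $\varphi'$ and $\varphi''$ be the corresponding factors of $\varphi_n$. By Parseval's identity and \eqref{eq:conc}, $\int|\varphi'|^2e^{-|\xi|^2}d\xi=O(n^{-d/2})$, and likewise for $\varphi''$. Hence $n^{d/2}\varphi_n$ is bounded in $L^1$ on compact sets.

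Moreover, $|\varphi_n(\xi)|\le\exp(-\frac12\sum_i\sin^2\ip\xi{v_i})$ is exponentially small on compact sets avoiding
\[
\{\xi:\ip\xi v\in\pi\ZZ\text{ for all }v\in\supp\nu\}.
\]
So for $v\in\supp\nu$, the function $n^{d/2}\varphi_n(\xi)(e^{2i\ip\xi v}-1)$ tends to zero locally in $L^1$, and the limit measure is invariant under translation by $2v$. Its density is $(2\pi)^{-d}\lim n^{d/2}\int_{|\xi|\le1}\varphi_n=\det(2\pi\Sigma)^{-1/2}$.

(iii) Fix $j$, and let $\mathcal U$ be the ball of radius $1/10$ about $\pi e_j$. Taking the Fourier transform of the limit measure, we get
\begin{equation}\label{eq:peak}
\int_{\mathcal U}\varphi_n=-(1+o(1))(2\pi d/n)^{d/2}.
\end{equation}
Call $v_i$ regular if, after negating it if necessary, it is within $1/10$ of some $e_{k(i)}$. Put $q(\xi)=\sum(\ip\xi{v_i}-\pi\mathbf 1_{k(i)=j})^2$, the sum being over regular vectors. On $\mathcal U$, the regular factors of $\varphi_n$ have a product of modulus at most $e^{-q/2}$ and of sign $(-1)^{n_j}$, where $n_j$ is the number of $i$ with $k(i)=j$.

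The quadratic part of $q$ has matrix $(n/d)(\Id+o(1))$, and $q(\pi e_j)=o(n)$. So $q$ is minimised at some $\xi_j\to\pi e_j$, and $\int e^{-q/2}=(1+o(1))(2\pi d/n)^{d/2}e^{-q(\xi_j)/2}$. Comparison with \eqref{eq:peak} shows that $n_j$ is odd, that $q(\xi_j)\to0$, and that the product of the irregular factors has modulus $1-o(1)$ at some point $\pi e_j+o(1)$; here the assertion about $n_j$ is justified once we know that there are no irregular factors. Indeed, by the last property, applied for every $j$, all coordinates of an irregular unit vector would be within $o(1)$ of integers, which is impossible. Finally, if $J$ has rows $\xi_j/\pi$, then $J\to\Id$ and $\sum_i|Jv_i-e_{k(i)}|^2\to0$. Take $u_k=J^{-1}e_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $c_m=(2d/\pi)^{d/2}R_d(m)$. For an odd frame with multiplicities $n/d+o(n)$, each fixed $z\in\cO_d$ has probability $p(z)=(1+o(1))(2d/\pi n)^{d/2}$.

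Consider any sequence with $n\to\infty$, $r^2\to m$ from below, and $n^{d/2}\PP(|\sigma_V|\le r)\le c_m+o(1)$. It suffices to show that, along a subsequence, $n\equiv d\pmod2$ and $\PP(|\sigma_V|\le r)$ is at least the corresponding probability for an odd frame with multiplicities $n/d+o(n)$. Indeed, a failure of either part of the theorem for all $\eta$ and $n_0$ would produce a sequence contradicting this.

By Lemma~\ref{lem:local}(i) and (ii), the limit is an admissible pair with $\mu(\{|x|^2<m\})\le\det(d\Sigma)^{1/2}N(\cO_d,m)$. By Theorem~\ref{thm:lattice} it is standard, so Lemma~\ref{lem:local}(iii) applies. In particular $n\equiv d\pmod2$. Let $p(z)$ be the probability that the signs in the $k$th class sum to $z_k$ for every $k$. We must prove that $\PP(|\sigma_V|\le r)\ge\sum_{|z|^2<m}p(z)$.

Fix an odd integer $b\ge\sqrt m$. Order each class uniformly at random, set aside its first $b$ vectors, and pair the others consecutively. Give the members of each pair opposite signs, independently at random, and let $U$ be the signed sum of all paired vectors. For $z\in\cO_d$ with $|z|^2\le m$, give the vectors set aside from the $k$th class a fixed pattern of signs with sum $z_k$. By symmetry, the outcome is uniform among the signings with class sums $z$. The resulting sum is $z+U+o(1)$, with a uniform error.

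Fix $0<t\le1/2$ with $\sqrt{m-8}+2t<\sqrt m$. Given the orderings, $U$ is a randomly signed sum with $\EE|U|^2=o(1)$, and Kahane's inequality~\cite[Chapter 2]{Ka} states that $\PP(|U|>2t)\le4\PP(|U|>t)^2$. Averaging over the orderings gives
\begin{equation}\label{eq:kahane}
\PP(|U|>2t)\le o(1)\,\PP(t<|U|\le2t).
\end{equation}
If $|U|\le2t$, then every $z$ with $|z|^2<m$ gives a sum of length at most $r$. Suppose that moreover $|U|>t$. By Gauss's theorem on sums of three triangular numbers, there is $z\in\cO_d$ with $|z|^2=m$. Choosing its signs opposite to those of $U$ gives $|z+U|^2\le m-2|U|+|U|^2\le m-t$, so this $z$ also gives a sum of length at most $r$. The values $p(z)$ involved are asymptotically equal, so by \eqref{eq:kahane} this gain is at least the loss from the event $|U|>2t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Odd frames give the upper bound. The lower bound is trivial if $r^2<d+8$, and otherwise follows from Theorem~\ref{thm:main} with $m\le r^2<m+8$ and monotonicity in $r$. The ratio of the bounds is $R_d(m+8)/R_d(m)$. After increasing $d_0$, this is $1+O(d/m)$ for $r^2\ge 2d$, by Proposition~\ref{prop:bounded} and Lemma~\ref{lem:odd} below.
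\end{proof}

\section{Sampling one coordinate at a time}\label{sec:walk}

We now describe a random procedure that transfers estimates from a few dimensions to many. Fix $y_0>1$; constants in this section may depend on it.

Suppose that $k$ coordinates remain to be chosen, that their squares must sum to less than $u$, and that the next one lies in a progression $P$ with spacing $\ell$. Assume $y=u/k\ge y_0$. A \emph{step} chooses $x\in P$ with probability proportional to $\Psi_{k-1}(u-x^2)$. Its \emph{weight} and \emph{excess} are
\[
w=\frac1{\Psi_k(u)}\sum_{x\in P}\ell\,\Psi_{k-1}(u-x^2)\qquad\text{and}\qquad\omega=\omega_P(s),\quad s=s(y).
\]
Write $y'=(u-x^2)/(k-1)$.

\begin{lemma}\label{lem:step}
Fix $p>0$. The following hold for all sufficiently large $k$.
\begin{enumerate}
\item $w\ge1+\omega/2-C/(yk^{3/2})$. If $P=\cO_1$, then also $w\le1+C/(yk^{3/2})$.
\item The probability of $x$ is $\big(1+O((1+x^2/y)^8/k)\big)\ell e^{-sx^2}/Z_P(s)$, and $|\EE x|\le C\sqrt y(\sqrt\omega+1/k)$.
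\item $\EE(y/y')^p\le1+C_pk^{-2}$ and $\EE(y'/y)^p\le1+C_p(k^{-2}+\omega k^{-1/2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $t=x^2$, so that $y'=y+(y-t)/(k-1)$. We claim that
\begin{equation}\label{eq:ratio}
\frac{\Psi_{k-1}(u-t)}{\Psi_k(u)}=\frac{e^{-st}}{Z(s)}\bigg(1+\frac1{2k}\Big(1-\frac{(t-y)^2}{L''(s)}\Big)+O\Big(\frac{(1+t/y)^8}{k^2}\Big)\bigg).
\end{equation}
For $t\le yk^{1/4}$, this is Taylor's formula for $I$, together with $\gamma_{k-1}/\gamma_k=1+1/(2k)+O(k^{-2})$. For larger $t$, the error term dominates the bracket, while the left side is at most $Ce^{-st}/Z(s)$ because $I$ is concave.

Let $\pi_P(x)=\ell e^{-sx^2}/Z(s)$. Differentiating $Z_P=(1+\omega_P)Z$ gives
\[
\sum\pi_P=1+\omega,\qquad\sum(y-t)\pi_P=\omega_P'(s),\qquad\sum(t-y)^2\pi_P=(1+\omega)L''(s)+\omega_P''(s).
\]
On $[s/2,s]$ we have $0\le\omega_P\le\omega\le C$ by Lemma~\ref{lem:theta}, and $|\omega_P^{(4)}|\le Cs^{-4}$. The Landau--Kolmogorov inequality on this interval gives
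\[
0\le\omega_P'(s)\le Cy\omega^{3/4},\qquad|\omega_P''(s)|\le Cy^2\omega^{1/2}.
\]
Summing \eqref{eq:ratio}, we find $w=1+\omega+O(\sqrt\omega/k+k^{-2})$. This proves (i) when $k\ge y^2$.

When $k<y^2$, we show instead that $w=1+O(y^{-5})$, which suffices since $\omega=O(e^{-cy})$. By \eqref{eq:vol}, we may replace each $\Psi$ by the volume of the corresponding ball. The relative error is $O(ke^{-c\sqrt y})$ where $y'\ge\sqrt y$, and the other terms contribute $O(y^{3/2-k/4})$ to $w$ both before and after the replacement. What remains is a Riemann sum, with spacing $\ell/\sqrt y$, for the probability density proportional to $(1-\xi^2/k)_+^{(k-1)/2}$. The tenth derivative of this density is bounded in $L^1$ uniformly in $k$, so the sum is $1+O(y^{-5})$ by the Euler--Maclaurin formula.

The first part of (ii) follows from \eqref{eq:ratio}. For the second, the function $a\mapsto\omega_{P+a}(s)$ is nonnegative and has second derivative $O(s)$. Its derivative at zero, which is $-2s\sum x\pi_P(x)$, is therefore $O(\sqrt{s\omega})$.

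For (iii), note that $\EE(y-t)=\omega_P'(s)/(1+\omega)+O(y/k)$. Expanding the power, we get
\[
\EE(y'/y)^{\pm p}=1\pm\frac{p\,\omega_P'(s)}{(1+\omega)(k-1)y}+O_p(k^{-2}),
\]
and $\omega^{3/4}/k\le\omega k^{-1/2}+k^{-2}$. It remains to justify that the range $t>yk^{1/4}$ is negligible for the negative power. Since $I'(y)\ge1/(2y)$, we have $(y/y')^p\le e^{2p(I(y)-I(y'))}$ in this range. So $(y/y')^p$ times the left side of \eqref{eq:ratio} is at most $Ce^{-st/2}/Z(s)$ once $k>4p+1$.
\end{proof}

Let $X\subseteq\RR^d$ be a grid, let $y=u/d\ge y_0$, and let $K\le d$ be large. The \emph{walk to level $K$} chooses $x_d,\dots,x_{K+1}$ by successive steps. Here $x_k$ is chosen with budget $u_k=u-\sum_{j>k}x_j^2$, and we write $y_k=u_k/k$. The walk is aborted as soon as some $y_k$ with $k\ge K$ is less than $y_0$, after which $y_k$ is kept constant. Let $\cS$ be the event that this does not happen, and let $F$ be the $K$-dimensional fibre that is then reached. Let $W$ be the product of the weights and $\Omega$ the sum of the excesses of the steps taken.

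The transition probabilities telescope, so that a reachable fibre is reached with probability
\begin{equation}\label{eq:fibreprob}
\frac{\ell_{K+1}\cdots\ell_d\,\Psi_K(u_K)}{W\,\Psi_d(u)}.
\end{equation}
Consequently,
\begin{equation}\label{eq:transfer}
\frac{N(X,u)}{\Psi_d(u)}\ge\EE\bigg[W\,\frac{N(F,u_K)}{\Psi_K(u_K)};\ \cS\bigg].
\end{equation}
The difference comes only from points whose coordinates would abort the walk, and the same inequality holds for the mass of any subset of $X$.

By Lemma~\ref{lem:step}(iii), the process $(y/y_k)^p$ is a supermartingale up to factors whose product is $1+O_p(1/K)$. Thus, for $K$ large in terms of $p$,
\begin{equation}\label{eq:super}
\EE(y/y_k)\le1+C/K,\qquad\PP\big(\min_ky_k\le\lambda y\big)\le2\lambda^p.
\end{equation}
Similarly, $(y_k/y)^p$ is a supermartingale up to factors whose product is at most $\exp(C_p(1+\Omega)/\sqrt K)$. As $p$ is arbitrary,
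\begin{equation}\label{eq:stable}
\text{if $K\to\infty$ and $\Omega=O_\PP(1)$, then }\max_k|y_k/y-1|=o_\PP(1).
\end{equation}
Finally, put $\Delta=C\sum_k1/(y_kk^{3/2})$, the sum being over the steps taken. Lemma~\ref{lem:step}(i) and \eqref{eq:super} give
\begin{equation}\label{eq:weight}
W\ge(1+\Omega/2)(1-\Delta),\qquad\Delta=O(K^{-1/2}),\qquad\EE\Delta=O(K^{-1/2}/y).
\end{equation}

\begin{corollary}\label{cor:crude}
For each $y_1>1$ there is $c>0$ such that $N(X,u)\ge c\Psi_k(u)$ for every $k$, every grid $X\subseteq\RR^k$ and every $u\ge y_1k$.
\end{corollary}
\begin{proof}
For $\rho>1$, a progression has mass at least $\max\{\ell,2\rho-\ell\}\ge\rho$ in $(-\rho,\rho)$. Hence $N(X,u)\ge(u/k)^{k/2}$ whenever $u>k$, which by \eqref{eq:vol} settles the case of bounded $k$. In general take $y_0=(1+y_1)/2$. For a large fixed $K$, \eqref{eq:super} and \eqref{eq:weight} give $\PP(\cS)\ge1/2$ and $W\ge1/2$, and we apply \eqref{eq:transfer}.
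\end{proof}

We shall also need moments of the sampled point. Call a random vector $x$ \emph{tame} if, when its coordinates are revealed from last to first, the conditional fourth moments are $O(y^2)$ and the squares of the conditional means have sum $o(y)$, uniformly over all outcomes. In that case, for every vector $a$ and every matrix $M$ with zero diagonal,
\begin{equation}\label{eq:tame}
\EE\ip ax^4\le Cy^2|a|^4,\qquad\EE(x\T Mx)^2\le Cy^2\Fn M^2.
\end{equation}
For the first bound, apply Burkholder's inequality to the martingale part and Cauchy--Schwarz to the conditional means. For the second, write $x\T Mx=\sum_kx_kM_k$ with $M_k$ linear in $(x_j)_{j>k}$, and obtain in the same way the bound $Cy\sum_k\EE M_k^2$.

\begin{lemma}\label{lem:tame}
If $K\to\infty$, $\liminf y>y_0$ and $\Omega=o_\PP(1)$, then $(x_k)_{k>K}$ agrees with high probability with a tame vector.
\end{lemma}
\begin{proof}
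By \eqref{eq:stable}, there is $\delta\to0$ such that with high probability $\Omega\le\delta$ and $|y_k/y-1|\le\delta$ for all $k$. Both $y_k$ and the excess of a step are known before it is taken. At the first step that would violate these bounds, replace all remaining coordinates by independent centred Gaussians of variance $y$. By Lemma~\ref{lem:step}(ii), the result is tame.
\end{proof}

\section{The odd grid and its perturbations}\label{sec:odd}

From now on $d\to\infty$, the integer $m>d$ is congruent to $d$ modulo $8$, and $y=m/d$ tends to a limit in $[1,\infty]$. Constants may depend on this limit. Let $S_k(j)$ be the number of $z\in\cO_k$ with $|z|^2=k+8j$, and put $J=(m-d)/8$. Counting the ways of changing a coordinate from $\pm1$ to $\pm3$ gives
\begin{equation}\label{eq:shell}
jS_k(j)\ge(k-j+1)S_k(j-1).
\end{equation}
In particular, $S_d(J)/R_d(m)\to\infty$ if $y\to1$. Proposition~\ref{prop:bounded} estimates $R_d(m)$ when the limit of $y$ lies in $(1,\infty)$, and the next lemma covers the remaining case.

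\begin{lemma}\label{lem:odd}
If $y\to\infty$, then $N(\cO_d,m)=\big(1-(2+o(1))/y\big)\Psi_d(m)$.
\end{lemma}
\begin{proof}
Run the walk with $u=m$ and $y_0=2$ to a level $K\le y$ that tends to infinity slowly. Let $\cG$ be the event that $\cS$ holds and $y_K\ge\sqrt y$. By \eqref{eq:super} with $p=4$, we have $\PP(\cG)\ge1-2y^{-2}$. Here $\Omega=0$ and $|W-1|\le2\Delta$, and $\EE[1/y_K;\cG]=(1+o(1))/y$ by \eqref{eq:super} and \eqref{eq:stable}.

As $F=\cO_K$ and $u_K\equiv K\pmod8$, we have $N(F,u_K)=\bar N(F,u_K)$. By Proposition~\ref{prop:unbounded}(i), the event $\cG$ contributes $1-(2+o(1))/y$ to the right side of \eqref{eq:transfer}. The event $\cS\setminus\cG$ contributes $O(\sqrt K/y^2)$, since $N(\cO_K,u_K)\le e^{KI(y_K)}$.

It remains to count the points $z$ with $|z|^2<m$ that abort the walk at some level $k\in[K,d-1]$. These satisfy $\sum_{i\le k}z_i^2<2k$ and $m-2k<\sum_{i>k}z_i^2<m$. Give the $z_i$ independent laws proportional to $e^{-s(y)z_i^2}$. The two conditions then have probabilities at most $(C/\sqrt y)^k$ and, by the Berry--Esseen theorem, $Ck/\sqrt{d-k}\le Ck^2/\sqrt d$. Inside the ball, mass is at most $e^{dI(y)}\le C\sqrt d\,\Psi_d(m)$ times probability. Summing over $k$, these points have mass $O(y^{-2})\Psi_d(m)$.
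\end{proof}

\begin{lemma}\label{lem:perturb}
If $y\Fn{B-\Id}+\sqrt y|\alpha|\to0$ and $(B,\alpha)\ne(\Id,0)$, then $N(X(B,\alpha),m)>N(\cO_d,m)$ for large $d$.
\end{lemma}
\begin{proof}
We first note that
\begin{equation}\label{eq:shells}
S_d(J)\ge cR_d(m)/y,\qquad\sum_{j=1}^JS_d(J-j)/j^2\le CR_d(m)/y.
\end{equation}
For bounded $y$, the second bound is trivial and the first follows from \eqref{eq:shell} or Proposition~\ref{prop:bounded}. If $y\to\infty$, Lemma~\ref{lem:odd} gives $S_d(J-j)=(4+o(1))R_d(m)/y$ for $0\le j\le\sqrt y$, and the terms with $j>\sqrt y$ contribute at most $R_d(m)/y$.

Let $G=B\T B=\Id+E$, so that $E$ has zero diagonal, and put
\[
Y(z)=|B(z+\alpha)|^2-|z|^2=z\T Ez+2\ip{G\alpha}z+\alpha\T G\alpha.
\]
Fix the $|z_i|$ and choose the signs at random. Then $Y$ has standard deviation $\varsigma>0$ with $\varsigma\ge2|G\alpha|$, and mean $\alpha\T G\alpha=o(\varsigma)$. By Lemma~\ref{lem:bonami}, at least $36^{-2}S_d(J)$ points with $|z|^2=m$ are moved into the open ball.

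For $z$ uniform subject to $|z|^2=m-8j$, symmetry gives $\EE Y^2\le C(y^2\Fn E^2+y|\alpha|^2)=o(1)$. So only a proportion $o(1)/j^2$ of these points leave the ball. By \eqref{eq:shells}, the number of points in the ball grows by a factor of at least $1+c/y$. The mass of a point changes only by the factor $\det B=1-o(1/y)$.
\end{proof}

\section{Extremality of the odd grid}\label{sec:proof}

In this section we prove Theorem~\ref{thm:lattice}. The argument depends on whether $y=m/d$ tends to $1$, to a larger finite limit, or to infinity. We begin with a substitute for Corollary~\ref{cor:crude} that remains valid as $y\to1$.

\subsection{A bound near the covering radius}

Fix a nondecreasing function $\phi$ with Lipschitz derivative which vanishes on $(-\infty,0]$, equals $e^{16t}-1-16t$ on $[0,8]$, and is constant on $[9,\infty)$. Let
\[
g_k(u)=2^k\sum_{z\in\cO_k}\phi(u-|z|^2).
\]

\begin{lemma}\label{lem:edge}
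Every grid $X\subseteq\RR^k$ satisfies $N(X,u)\ge cg_k(u+D)$ for $u\le2k$, where $c$ is absolute and $D=\frac14\min\{1,\sum_i(2-\ell_i)\}$.
\end{lemma}
\begin{proof}
We have $\phi''-16\phi'=256$ on $(0,8)$. So for almost all $u\in(k+8j,k+8j+8)$,
\[
g_k''(u)-16g_k'(u)\ge2^k\big(256S_k(j)-CS_k(j-1)\big).
\]
By \eqref{eq:shell}, there is an absolute $0<\delta<1/3$ such that $g_k''\ge16g_k'$ almost everywhere on $(-\infty,(1+3\delta)k]$.

\begin{claim}\label{cl:edge}
If $P$ is a progression with spacing $\ell$ and $u\le(1+3\delta)k$, then
\[
\sum_{x\in P}\ell\,g_k(u-x^2)\ge g_{k+1}\big(u+\tfrac14\min\{1,2-\ell\}\big).
\]
\end{claim}
\begin{proof}
Write $g=g_k$ and $\rho=\ell/2$. If $\rho<1/4$, the left side is an average of the same expression over subprogressions with $\rho\in[1/4,1/2]$. So we may assume $\rho\ge1/4$, and write $P=\rho\cO_1+\beta$ with $|\beta|\le\rho$.

In the range in question, the differential inequality gives $g'\ge16g$ and
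\[
g(a+t)-g(a)\ge g'(a)(e^{16t}-1)/16
\]
for $t$ of either sign. Apply this with $a=u-\rho^2z^2$ and $t=\pm2\beta\rho z-\beta^2$, where $z\ge1$ is odd. We obtain
\[
g\big(u-(\rho z+\beta)^2\big)+g\big(u-(\rho z-\beta)^2\big)\ge2g(u-\rho^2z^2),
\]
provided that $\log\cosh(32\beta\rho)\ge16\beta^2$. The left side of this condition is concave in $\beta^2$, and the condition holds at $\beta=0$ and at $|\beta|=\rho$, since $16\rho^2\ge\log2$. Finally, $\rho e^{8(1-\rho)}\ge1$, so
\[
\rho\,g(u-\rho^2z^2)\ge\rho\,g(u-z^2+1-\rho)\ge g\big(u-z^2+(1-\rho)/2\big).
\]
Summing over $z$ proves the claim.
\end{proof}

Fix a large $k_0$. A progression with spacing $\ell$ has mass at least $1/2$ in $\{|x|\le\max\{\ell,1\}/2\}$, so $N(X,u)\ge2^{-k}$ if $u>k-D$. As $g_k$ vanishes up to $k$, the lemma holds for $k\le k_0$. It also holds for $k>k_0$ and $(1+\delta)k\le u\le2k$, by Corollary~\ref{cor:crude}, since there $g_k(u+1)\le C\Psi_k(u)$ by Proposition~\ref{prop:bounded}. Fix a constant $c$ that works in both cases.

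For $k>k_0$ and $u<(1+\delta)k$ we use induction on $k$. Apply the lemma to the $(k-1)$-dimensional fibres of $X$, and sum over the last coordinate using Claim~\ref{cl:edge}. This gives the bound with the same constant $c$.
\end{proof}

\subsection{Choosing a grid}

Suppose that Theorem~\ref{thm:lattice} is false, and take counterexamples $(\nu,\mu,m)$ with $d\to\infty$ and $y$ convergent in $[1,\infty]$. Note that $\det(d\Sigma)\le1$, since $\Sigma$ has trace $1$.

Any basis $v_1,\dots,v_d\in\supp\nu$ forms, in suitable orthonormal coordinates, the columns of an upper triangular matrix $B$ with positive diagonal. If $\mu$ is invariant under a lattice $\Lambda\supseteq2B\ZZ^d$, then it is an average of the mass distributions of translates of $\Lambda$, and these translates are grids. By Lemma~\ref{lem:edge} if $y\to1$, and by Corollary~\ref{cor:crude} otherwise, every grid has $N(X,m)\ge cN(\cO_d,m)$. Therefore $\det(d\Sigma)\ge c$.

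The eigenvalues $\lambda_i$ of $d\Sigma$ thus satisfy $\sum(\lambda_i-1-\log\lambda_i)\le C$, and are bounded. Hence independent samples $v,v'$ from $\nu$ have $\EE\ip v{v'}^2\le C/d$. Letting $K\to\infty$ slowly enough, we can therefore choose the basis so that the leading $K\times K$ block $B_K$ of $B$ is as close to $\Id$ as we wish in terms of $K$.

Let $H$ be the closed group generated by $2\supp\nu$; it preserves $\mu$. We choose $\Lambda$ as follows.
\begin{itemize}
\item If $y$ is bounded, then $\Lambda=2B\ZZ^d$.
\item If $y\to\infty$ and $H$ is discrete, then $\Lambda=H$.
\item If $y\to\infty$ and $H$ is not discrete, then $H/2B\ZZ^d$ contains a torus. Adjoining a torsion point, we take a lattice $\Lambda$ between $2B\ZZ^d$ and $H$ that has a nonzero vector of length at most $1$.
\end{itemize}

If almost all the translates of $\Lambda$ making up $\mu$ were orthogonal images of $\cO_d$, then they would coincide and $\supp\nu$ would lie on the coordinate axes. The failure of the theorem would then force $\det(d\Sigma)=1$, making the pair standard. Thus, by averaging, there is a translate $X$ of $\Lambda$, not an orthogonal image of $\cO_d$, with
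\begin{equation}\label{eq:bad}
N(X,m)\le\det(d\Sigma)^{1/2}N(\cO_d,m)\le N(\cO_d,m).
\end{equation}
In each case we show that $X=X(B,\alpha)$ with $y\Fn{B-\Id}+\sqrt y|\alpha|\to0$. This contradicts Lemma~\ref{lem:perturb} and so proves the theorem. As before, we write $G=B\T B=\Id+E$.

\subsection{Small radii}

Suppose that $y\to1$, so that $X=X(B,\alpha)$. For any fixed $t>0$ we have $g_d(m+t)\ge2^d\phi(t)S_d(J)$, which is much larger than $N(\cO_d,m)$. Hence Lemma~\ref{lem:edge}, \eqref{eq:bad} and \eqref{eq:frob} give $\Fn{B-\Id}\to0$.

Suppose that $|\alpha|\ge c$. If some $|\alpha_i|\ge1/4$, let $S=\{i\}$. Otherwise, taking the largest entries of $\alpha$, choose a set $S$ of at most $d/3$ indices for which the restriction $\alpha_S$ satisfies $c\le|\alpha_S|\le1/2$. For $z$ uniform in $\cO_d$ subject to $|z|^2=m$, consider
\[
Y=|B(z_S+\alpha_S)|^2-|z_S|^2=2\ip{\alpha_S}{z_S}+|\alpha_S|^2+(z_S+\alpha_S)\T E(z_S+\alpha_S).
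\]
The last term tends to zero in $L^2$. The sum of the other two is at most $-|\alpha_S|/2$ with probability at least $c$. This is clear in the first case, and in the second it follows from the Paley--Zygmund bound $\PP(\ip{\alpha_S}{z_S}\le-|\alpha_S|/2)\ge c$. Hence $\PP(Y\le-c)\ge c$.

Reorder the basis so that $S$ comes last, and triangularise again. The fibres of dimension $d-|S|$ are indexed by $z_S$, and each lies in an affine subspace at squared distance at most $|z_S|^2+Y$ from the origin. Applying Lemma~\ref{lem:edge} to them and using $\det B\to1$, we obtain
\[
N(X,m)\ge c\,2^d\sum_{z\in\cO_d}\phi(m-|z|^2-Y)\ge c\,2^dS_d(J).
\]
This contradicts \eqref{eq:bad}. Thus $|\alpha|\to0$, as required.

\subsection{Intermediate radii}

Suppose that $1<\lim y<\infty$, so that again $X=X(B,\alpha)$. Fix $y_0\in(1,\lim y)$ and run the walk with $u=m$ to level $K$. Then $\PP(\cS)\to1$, and $F=X(B_K,\alpha^F)$ for some random $\alpha^F$.

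By \eqref{eq:bad} and Proposition~\ref{prop:bounded}, the expectation in \eqref{eq:transfer} is at most $A(y)+o(1)$. Corollary~\ref{cor:crude} and \eqref{eq:weight} then give $\EE[\Omega;\cS]=O(1)$, so \eqref{eq:stable} applies. We may assume that $K\Fn{B_K-\Id}\to0$, so with high probability $N(F,u_K)\ge(1-o(1))N(\cO_K+\alpha^F,u_K-o(1))$. By Proposition~\ref{prop:bounded}, the integrand in \eqref{eq:transfer} is with high probability at least
\[
(1-o(1))(1+\Omega/2)\big(1+c\min\{1,|\alpha^F|^2\}\big)A(y).
\]
It follows that $\Omega=o_\PP(1)$ and $|\alpha^F|=o_\PP(1)$.

For $k>K$, write the progression from which $x_k$ is chosen as $\frac{\ell_k}2(\cO_1+b_k)$ with $|b_k|\le1$, and for $k\le K$ put $b_k=\alpha^F_k$. Lemma~\ref{lem:theta} and \eqref{eq:frob} now give $\Fn{B-\Id}\to0$ and $\sum_kb_k^2=o_\PP(1)$. Since $x\in X$ precisely when $B^{-1}x\in\cO_d+\alpha$, we have
\[
\alpha_k\equiv b_k+\sum_{j>\max\{k,K\}}(B^{-1})_{kj}x_j\pmod2.
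\]
By Lemma~\ref{lem:tame} and \eqref{eq:tame}, the squares of the sums on the right add up to $O_\PP(\Fn{B^{-1}-\Id}^2)=o_\PP(1)$. Hence $|\alpha|\to0$, as required.

\subsection{Large radii}

Finally, suppose that $y\to\infty$. The excesses are now too small to detect the shape of $X$, and we use residues modulo $8$ instead.

Run the walk with $u=m$ and $y_0=2$ to level $K$, where $K$ grows slowly in terms of $y$ as well. Define $\cG$ as in the proof of Lemma~\ref{lem:odd}. The mass distribution of $F$ is an average of those of grids $X(B_K,\cdot)$, so Proposition~\ref{prop:unbounded} applies to $F$ on $\cG$. Put $\Theta=(N(F,u_K)-\bar N(F,u_K))/\Psi_K(u_K)\ge0$. From \eqref{eq:transfer}, \eqref{eq:super} and \eqref{eq:weight},
\[
\frac{N(X,m)}{\Psi_d(m)}\ge1-\frac{2+o(1)}y+\frac14\EE[\Omega+\Theta;\cG].
\]
Comparing this with \eqref{eq:bad} and Lemma~\ref{lem:odd}, we deduce that
\begin{equation}\label{eq:near}
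\det(d\Sigma)=1-o(1/y),\qquad\EE[\Omega+\Theta;\cG]=o(1/y).
\end{equation}

In particular \eqref{eq:stable} applies, and $y_K\Theta=o_\PP(1)$. Fix $\delta>0$, and apply \eqref{eq:transfer} to the points of the ball with $\dist(|x|^2-m,8\ZZ)<\delta$. By Proposition~\ref{prop:unbounded}(ii), they have mass at least $(1-\delta-o(1))\Psi_d(m)$, whereas the whole ball has mass at most $\Psi_d(m)$. Letting $\delta\to0$ slowly, we conclude that
\begin{equation}\label{eq:coherent}
\{x\in X:|x|^2<m,\ \dist(|x|^2-m,8\ZZ)\ge\delta\}\text{ has mass at most }2\delta\Psi_d(m).
\end{equation}

To exploit this, we define a random point $x\in X$ lying well inside the ball. Choose $K'\le K$ tending to infinity so slowly that $C^{K'}\delta\to0$ for every constant $C$. Continue the walk to level $K'$. By \eqref{eq:super}, with high probability this adds only $O(Ke^{-cy})$ to $\Omega$, so \eqref{eq:stable} and Lemma~\ref{lem:tame} still apply. Then choose $x_{K'},\dots,x_1$ in turn from their progressions, with probabilities proportional to $e^{-2x_k^2/y}$.

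These last steps have conditional means $O(e^{-cy})$ and variances $(1+o(1))y/4$. So $x$ agrees with high probability with a tame vector, built as in Lemma~\ref{lem:tame} but with Gaussians of variance $y/4$ in the first $K'$ positions. Moment estimates below refer to this tame version. Let $\Gamma_k=y$ for $k>K'$ and $\Gamma_k=y/4$ for $k\le K'$.

\begin{claim}\label{cl:move}
Let $T\colon X\to X$ be an injection, possibly random but independent of $x$. If $|Tx|^2-|x|^2=O_\PP(y)$, then $\dist(|Tx|^2-|x|^2,8\ZZ)=o_\PP(1)$.
\end{claim}
\begin{proof}
With high probability $y_{K'}\le2y$ and $|x|^2\le m-K'y/2$, so that both $x$ and $Tx$ lie in the ball. By \eqref{eq:fibreprob} and \eqref{eq:vol}, a point with $y_{K'}\le2y$ is chosen with probability at most $C^{K'}/\Psi_d(m)$ times its mass. Since $T$ is injective, \eqref{eq:coherent} shows that with high probability both $|x|^2$ and $|Tx|^2$ are within $\delta$ of $m+8\ZZ$.
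\end{proof}

\begin{claim}\label{cl:gauss}
Uniformly over vectors $a$ with $|a_k|\le\pi/\ell_k$ for all $k$,
\[
\EE e^{i\ip ax}=\exp\Big(-\frac12\sum_k\Gamma_ka_k^2\Big)+o(1).
\]
\end{claim}
\begin{proof}
By Lemma~\ref{lem:step}(ii) and Poisson summation, $x_k$ has conditional variance $(1+o(1))\Gamma_k$ and conditional characteristic function $e^{-\Gamma_ka_k^2/2}+o(1)$ for $|a_k|\le\pi/\ell_k$. Fix $M$. If $ya_k^2\le M$, then after centring, this characteristic function is $(1+o(ya_k^2))e^{-\Gamma_ka_k^2/2}$; for small $ya_k^2$ this is Taylor's formula.

If $y|a|^2\le M$, we multiply these estimates by successive conditioning. The conditional means change $\ip ax$ by only $o(\sqrt y|a|)$, so the claim follows in this case. The same argument applies to an initial segment of the coordinates, conditionally on the others.

If $y|a|^2>M$, let $j$ be least with $y\sum_{k\le j}a_k^2>M$. Apply the previous case to the coordinates below $j$, and then average over $x_j$. This gives $|\EE e^{i\ip ax}|\le e^{-M/8}+o(1)$, and we let $M\to\infty$.
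\end{proof}

We now apply Claim~\ref{cl:move} three times: to short translations, to long translations, and to changes of sign.

\begin{claim}
We have $\Lambda=2B\ZZ^d$ and $\Fn{B-\Id}^2=o(1/y)$.
\end{claim}
\begin{proof}
Let $h\in\Lambda$ with $|h|\le2$. Claim~\ref{cl:move} for $Tx=x+h$ gives $|\EE e^{2\pi i\ip{h/4}x}|\to1$. This modulus is unchanged if we add to $h/4$ a vector of the dual lattice $\Lambda^*$. That lattice has a lower triangular basis with diagonal entries $1/\ell_k$, so we can move $2\pi(h/4)$ into the range of Claim~\ref{cl:gauss}. Hence $\dist(h/4,\Lambda^*)\to0$, uniformly in $h$.

Nonzero vectors of $\Lambda^*$ have length at least $1/2$. So $\Lambda$ has no vector with length in $[1/2,1]$, and therefore no nonzero vector of length at most $1$. By our choice of $\Lambda$, this means that $\Lambda=H$. It also shows that $|\ip v{v'}|<7/8$ for $v,v'\in\supp\nu$ with $v'\ne\pm v$.

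For $v\in\supp\nu$, take $\xi_v\in\Lambda^*$ within $o(1)$ of $v/2$. Then $\ip{\xi_v}{2v'}=\ip v{v'}+o(1)$ is an integer, so it equals $1$ if $v'=v$ and $0$ if $v'\ne\pm v$. Thus, up to sign, the vectors in $\supp\nu$ are linearly independent. They are therefore $\pm v_1,\dots,\pm v_d$, and $\Lambda=2B\ZZ^d$.

Finally, $\det(d\Sigma)=\det G\prod_i\big(d\,\nu(\{\pm v_i\})\big)\le\det G$. By \eqref{eq:frob} and \eqref{eq:near}, we get $\Fn{B-\Id}^2\le-\log\det G=o(1/y)$.
\end{proof}

We may now write $X=X(B,\alpha)$ and $x=Bw$, where $w=z+\alpha$ and $z\in\cO_d$. Let $E_i$ be the $i$th row of $E$, and put $q_i=\alpha_i^2+y|E_i|^2$. It remains to prove that $y\sum_iq_i\to0$.

\begin{claim}\label{cl:single}
We have $y\max_iq_i\to0$.
\end{claim}
\begin{proof}
Write $\ip x{v_i}=z_i+\beta_i$, where $\beta_i=\alpha_i+\ip{E_i}w$. For an integer $1\le t\le\sqrt y$, translation by $2tv_i$ changes $|x|^2$ by $4t(z_i+\beta_i)+4t^2$. This is $O_\PP(y)$, and is congruent to $4t\beta_i$ modulo $8$. Hence $\dist(t\beta_i,2\ZZ)=o_\PP(1)$.

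Since $y|E_i|^2\to0$, the case $t=1$ gives $\alpha_i\to0$, and so $q_i\to0$. Suppose that $yq_i\ge c^2$ with $c\le1/2$, and take $t=\lfloor c/\sqrt{q_i}\rfloor$. By Claim~\ref{cl:gauss}, along a subsequence $t\beta_i$ tends to a Gaussian whose mean lies in $[-1/2,1/2]$, and whose mean and variance are not both zero. Such a law is not supported on $2\ZZ$, a contradiction.
\end{proof}

Suppose that $y\sum_iq_i\ge c$. By Claim~\ref{cl:single}, for any small fixed $\tau>0$ there is a set $S$ with $y\sum_{i\in S}q_i\to\tau^2$. For uniformly random $\eps\in\{\pm1\}^S$, let $T_\eps$ be the bijection of $X$ which multiplies $z_i$ by $\eps_i$ for $i\in S$. Then $|T_\eps x|^2-|x|^2=Y(\eps)-Y(\mathbf 1)$, where
\[
Y(\eps)=2\sum_{i\in S}\eps_iz_i\beta_i'+\sum_{i,j\in S}E_{ij}\eps_i\eps_jz_iz_j,\qquad
\beta_i'=\alpha_i+\sum_{j\in S}E_{ij}\alpha_j+\sum_{j\notin S}E_{ij}w_j.
\]
Given $x$, the variable $Y(\eps)$ has mean zero and variance
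\[
\varsigma^2=4\sum_{i\in S}(z_i\beta_i')^2+2\sum_{i,j\in S}(E_{ij}z_iz_j)^2.
\]

To estimate $\varsigma$, define the size of an affine function $a_0+\ip ax$ to be $(a_0^2+y|a|^2)^{1/2}$. By \eqref{eq:tame}, its $L^4$ norm is at most $C$ times its size. By Claim~\ref{cl:gauss}, its modulus is at least $c$ times its size with probability at least $0.95$. The $z_i$ and $\beta_i'$ are affine functions of $x$, and replacing each of them by its size turns $\varsigma^2$ into a quantity of order $y\sum_{i\in S}q_i$. Hence $\EE\varsigma^2\le C\tau^2$. Moreover, each term of $\varsigma^2$ is at least a constant times its replacement with probability at least $0.9$. Two applications of Markov's inequality give
\begin{equation}\label{eq:variance}
\PP(c\tau\le\varsigma\le C\tau)\ge1/2,
\end{equation}
with constants that do not depend on $\tau$.

Next, $Y(\mathbf 1)=w\T Mw+\ip aw+O(1/y)$, where $M$ is symmetric with zero diagonal, $\Fn M=O(1/y)$ and $|a|=O(y^{-1/2})$. As $\EE|w-x|^2\le Cy\Fn{B^{-1}-\Id}^2=o(1)$, it follows from \eqref{eq:tame} that $Y(\mathbf 1)=O_\PP(1)$. So Claim~\ref{cl:move} applies to $T_\eps$. Using it for $\eps$ and for an independent copy $\eps'$, we obtain
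\[
\dist\big(Y(\eps)-Y(\eps'),8\ZZ\big)=o_\PP(1).
\]
However, Lemma~\ref{lem:bonami} and Chebyshev's inequality show that, given $x$, we have $\varsigma/36\le|Y(\eps)-Y(\eps')|\le100\varsigma$ with probability at least $c$. By \eqref{eq:variance}, this is a contradiction when $\tau$ is small.

Thus $y\sum_iq_i=y|\alpha|^2+y^2\Fn E^2\to0$, and hence also $y\Fn{B-\Id}\to0$. This completes the proof of Theorem~\ref{thm:lattice}.\qed

\section{Discussion and open problems}\label{sec:open}

Our arguments are by compactness, and we have not extracted values for $d_0$, $\eta$ or $n_0$. High dimension is used to make the arithmetic of $\cO_d$ at odd primes negligible, so it would be unsurprising if some small dimensions behaved differently.

\begin{question}
What is the least $d_0$ for which Theorem~\ref{thm:main} holds? Does the case $m=d+8$ hold in every dimension?
\end{question}

Problem~\ref{prob} is not settled in full. Between our intervals, and in particular at Beck's radius $\sqrt d$, we do not determine $f^0_{d,r}$ exactly. A natural next step is the analogue of the theorem of Tao and Vu.

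\begin{question}
For which $r$ is an odd frame optimal for all large $n\equiv d\pmod2$?
\end{question}

For the other parity there are no odd frames, and Theorem~\ref{thm:main}(ii) shows that the constant is strictly larger.

\begin{question}
What is $f^1_{d,r}$ when $d$ is large and $r^2$ is slightly less than an integer?
\end{question}

\begin{thebibliography}{99}
\bibitem{BMVZ} C. Bachoc, P. Moustrou, F. Vallentin and M. C. Zimmermann, \emph{Polarization of lattices: stable cold spots and spherical designs}, arXiv:2502.08819.
\bibitem{Be} J. Beck, \emph{On a geometric problem of Erd\H{o}s, S\'ark\"ozy, and Szemer\'edi concerning vector sums}, European J. Combin. 4 (1983), 1--10.
\bibitem{BG} V. Bentkus and F. G\"otze, \emph{On the lattice point problem for ellipsoids}, Acta Arith. 80 (1997), 101--125.
\bibitem{BFS} L. B\'etermin, M. Faulhuber and S. Steinerberger, \emph{A variational principle for Gaussian lattice sums}, arXiv:2110.06008.
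\bibitem{Do} D. Dolgopyat, \emph{A local limit theorem for sums of independent random vectors}, Electron. J. Probab. 21 (2016).
\bibitem{Er} P. Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. 51 (1945), 898--902.
\bibitem{FF} P. Frankl and Z. F\"uredi, \emph{Solution of the Littlewood--Offord problem in high dimensions}, Ann. of Math. 128 (1988), 259--270.
\bibitem{Go} F. G\"otze, \emph{Lattice point problems and values of quadratic forms}, Invent. Math. 157 (2004), 195--226.
\bibitem{Ha} G. Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. 8 (1977), 197--211.
\bibitem{HJNS} X. He, T. Ju\v{s}kevi\v{c}ius, B. Narayanan and S. Spiro, \emph{The reverse Littlewood--Offord problem of Erd\H{o}s}, arXiv:2408.11034.
\bibitem{HPS} L. Hollom, J. Portier and V. Souza, \emph{Double-jump phase transition for the reverse Littlewood--Offord problem}, arXiv:2503.24202.
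\bibitem{HS} L. Hollom and G. B. Sorkin, \emph{Parity in vector balancing and reverse Littlewood--Offord problems}, arXiv:2510.05044.
\bibitem{Ka} J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.
\bibitem{Kn} P. Klein, \emph{Finding the closest lattice vector when it's unusually close}, Proc. 11th ACM--SIAM Symposium on Discrete Algorithms (2000), 937--941.
\bibitem{Kl} D. J. Kleitman, \emph{On a lemma of Littlewood and Offord on the distributions of linear combinations of vectors}, Adv. Math. 5 (1970), 155--157.
\bibitem{LO} J. E. Littlewood and A. C. Offord, \emph{On the number of real roots of a random algebraic equation III}, Mat. Sbornik 12 (1943), 277--286.
\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.
\bibitem{TV} T. Tao and V. Vu, \emph{The Littlewood--Offord problem in high dimensions and a conjecture of Frankl and F\"uredi}, Combinatorica 32 (2012), 363--372.
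\bibitem{ZL} C. Zhao and M. Li, \emph{A sharp parity bound for signed sums of Euclidean unit vectors}, arXiv:2611.40315.
\end{thebibliography}

\appendix

\section{Counting points of nearly cubic grids}\label{app}

Both proofs rest on the same observation. The characteristic function of $|x|^2$ is concentrated near $\frac\pi4\ZZ$, and averaging over an interval of length $8$ removes the contribution of the nonzero points of that set.

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Let $X=\cO_k+\alpha$, and let $t>0$ minimise $Z_X(t)e^{tu}$. Choose $x\in X$ with probability proportional to $e^{-t|x|^2}$. Its coordinates are independent and $\EE|x|^2=u$. Lemma~\ref{lem:theta} gives $t\le s(y)$, and $t\ge c$ because $\EE x_i^2\to\infty$ uniformly as $t\to0$. So the variance $\varsigma^2$ of $|x|^2$ has order $k$.

The squares of three consecutive points of a progression with spacing $2$ have second difference $8$. Applying this to three points near the origin gives $1-|\EE e^{i\theta x_i^2}|^2\ge c\dist(8\theta,2\pi\ZZ)^2$. Thus $\Phi(\theta)=\EE e^{i\theta(u-|x|^2)}$ satisfies
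\[
|\Phi(\theta)|\le\exp\big(-ck\dist(\theta,\tfrac\pi4\ZZ)^2\big).
\]
By monotonicity and Fourier inversion,
\[
N(X,u)\ge\frac t{e^{8t}-1}\int_0^8N(X,u-a)e^{ta}\,da
=\frac{tZ_X(t)e^{tu}}{2\pi(e^{8t}-1)}\int_\RR\Phi(\theta)\frac{1-e^{-8i\theta}}{i\theta(t+i\theta)}\,d\theta,
\]
with equality if $\alpha=0$ and $u\equiv k\pmod8$. The kernel is $O(\theta^{-2})$ at infinity, vanishes at the nonzero points of $\frac\pi4\ZZ$, and equals $8/t$ at zero. By the central limit theorem, the right side is
\[
(1+o(1))\frac{8Me^{kI(y)}}{(e^{8t}-1)\sqrt{2\pi}\,\varsigma},\qquad
M=e^{k(ty+L(t)-I(y))}\prod_i\big(1+\omega_{\cO_1+\alpha_i}(t)\big)\ge1+c|\alpha|^2.
\]
If $M\to\infty$, we are done. If $M$ is bounded, then $t=s(y)+o(1)$ and $|\alpha|=O(1)$, so $\varsigma^2=(1+o(1))kL''(s(y))$. The expression is then $(1+o(1))MA(y)\Psi_k(u)$. Finally, $M=1$ when $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unbounded}]
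In this proof $s=1/(2y)$. We let $K\to\infty$, with $s$ and $\Fn{B-\Id}$ tending to zero sufficiently fast in terms of $K$. Choose $x\in X$ with probability proportional to $e^{-s|x|^2}$, and put $\Phi(\theta)=\EE e^{-i\theta|x|^2}$ and $G=B\T B$. Poisson summation gives
\begin{equation}\label{eq:central}
Z_X(s+i\theta)=(1+O(s^{10}))\Big(\frac\pi{s+i\theta}\Big)^{K/2}\quad\text{for }|\theta|\le s^{2/3}.
\end{equation}
In particular $Z_X(s)e^{su}\asymp\sqrt K\,\Psi_K(u)$.

Let $x'$ be an independent copy of $x$, and put $h=x-x'$ and $w=x+x'$. Given the class of $h$ modulo $4B\ZZ^K$, the vectors $h$ and $w$ are independent, and each has law proportional to $e^{-s|\cdot|^2/2}$ on a translate of $4B\ZZ^K$. For such $w$ and for $p\in\ZZ^K$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\big|\EE e^{-i\theta\ip{2Bp}w}\big|\le2\rho\Big(\frac{4\theta}\pi Gp\Big),\qquad\text{where }\rho(\xi)=\sum_{j\in\ZZ^K}e^{-|\xi-j|^2/(2s)}.
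\end{equation}

\begin{claim}\label{cl:mult}
For all real $\theta$,
\[
|\Phi(\theta)\Phi(\theta+\tau)|^2\le
\begin{cases}C(1+c\tau^2/s^2)^{-K/2}&\text{if }|\tau|\le s^{2/3},\\(C|\tau|)^{K/2}&\text{if }s^{2/3}\le|\tau|\le1.\end{cases}
\]
Consequently, the integral of $|\Phi|^{1/2}$ over any unit interval is $O(s/\sqrt K)$.
\end{claim}
\begin{proof}
We have $(\theta+\tau)|x|^2+\theta|x'|^2=(2\theta+\tau)(|h|^2+|w|^2)/4+\tau\ip hw/2$. Condition on the class of $h$, and apply Cauchy--Schwarz in $w$. This introduces an independent copy $h'$ of $h$, and we write $h-h'=4Bp$. Up to a factor $1+o(1)$, the law of $p\in\ZZ^K$ is proportional to $e^{-4sp\T Gp}$. By \eqref{eq:poisson}, the left side of the claim is at most $C\,\EE\rho(\lambda Gp)$ for this law, where $\lambda=4\tau/\pi$.

If $|\tau|\le s^{2/3}$, the terms of $\rho$ with $j\ne0$ contribute $o(s^K)$. The term $j=0$ is a Gaussian sum, equal to $(1+o(1))\det(\Id+\lambda^2G/(8s^2))^{-1/2}$. This gives the first bound. In the second range we use
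\[
e^{-3s|p|^2-|\lambda Gp-j|^2/(2s)}\le e^{-|\lambda Gp-j|^2/(4s)}\,e^{-c|j|^2/(s+\lambda^2/s)}.
\]
Summing over $p$ and then over $j$ bounds the expectation by
\[
\Big(C\sqrt s\Big(1+\frac{\sqrt s}{|\tau|}\Big)\Big(1+\frac{|\tau|}{\sqrt s}\Big)\Big)^K\le\Big(C\Big(\frac s{|\tau|}+|\tau|\Big)\Big)^K\le(C|\tau|)^{K/2}.
\]

For $0<t\le1$ and large $K$, it follows that two points of $\{|\Phi|\ge t\}$ are at distance either at most $CsK^{-1/2}t^{-1/8}$ or at least $ct^{1/8}$. So this set meets each unit interval in measure at most $CsK^{-1/2}t^{-1/4}$. Integrating against $\frac12t^{-1/2}\,dt$ completes the proof.
\end{proof}

\begin{claim}\label{cl:minor}
Fix $a>0$. If $\theta$ is bounded and $\dist(\theta,\frac\pi4\ZZ)\ge as$, then $\Phi(\theta)\to0$.
\end{claim}
\begin{proof}
Let $\lambda=4\theta/\pi$, and write $\|\cdot\|$ for the distance to the nearest integer point. We have $|\Phi(\theta)|^2=\EE e^{-i\theta\ip hw}$. Here $h=2Bp$, and up to a factor $1+o(1)$ the law of $p$ is proportional to $e^{-2sp\T Gp}$. By \eqref{eq:poisson}, it suffices to show that $\|\lambda Gp\|^2/s\to\infty$ in probability.

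Suppose first that $\|\lambda\|\to0$. Given the other coordinates of $p$, we have $(\lambda Gp)_i=\lambda p_i+\text{const}$, since $G_{ii}=1$. The conditional law of $p_i$ is unimodal with atoms $O(\sqrt s)$. Hence, for fixed $b>0$,
\[
\PP\big(\|(\lambda Gp)_i\|\le b\sqrt s\big)\le C\Big(1+\frac{b\sqrt s}{\|\lambda\|}\Big)\big(\sqrt s+\|\lambda\|\big)\le\frac{Cb}a+o(1).
\]
By Markov's inequality, $\|\lambda Gp\|^2/s\ge b^2K/2$ with probability at least $1-Cb/a-o(1)$, and $b$ is arbitrary.

Suppose instead that $\|\lambda\|\ge b$ for a fixed $b>0$, and let $\mathcal A=\{p:\|\lambda Gp\|\le b/3\}$. As $G\to\Id$, the sets $\mathcal A+e_1,\dots,\mathcal A+e_K$ are disjoint. Each has probability $\PP(\mathcal A)+o(1)$, so $\PP(\mathcal A)\to0$.
\end{proof}

By the two claims, there is $a\to0$ such that the set $\mathfrak M=\{\theta:\dist(\theta,\frac\pi4\ZZ)\le as\}$ satisfies
\begin{equation}\label{eq:arcs}
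\int_{\RR\setminus\mathfrak M}\frac{|\Phi(\theta)|^{3/4}}{1+\theta^2}\,d\theta=o(s/\sqrt K).
\end{equation}
Using Claim~\ref{cl:mult} on $\mathfrak M$ as well, we see that
\begin{equation}\label{eq:kernel}
\int|\Phi\chi|=o(s/\sqrt K)\quad\text{if $\chi(\theta)=O\big((1+\theta^2)^{-1}\big)$ and $\chi=o(1)$ on $\mathfrak M$.}
\end{equation}

For (i), Fourier inversion gives
\[
\bar N(X,u)=\frac1{2\pi}\int_\RR Z_X(\zeta)e^{\zeta u}\,\frac{1-e^{-8\zeta}}{8\zeta^2}\,d\theta,\qquad\zeta=s+i\theta.
\]
On $|\theta|\ge1/2$ the kernel satisfies the hypotheses of \eqref{eq:kernel}. On $s^{2/3}\le|\theta|\le1/2$ it is at most $1/|\theta|$ in modulus, while $|\Phi(\theta)|^{1/4}\le C|\theta|$ by Claim~\ref{cl:mult} and $\Phi(0)=1$, so \eqref{eq:arcs} applies. Hence the range $|\theta|\ge s^{2/3}$ contributes $o(s)\Psi_K(u)$. The same is true with $(\pi/\zeta)^{K/2}$ in place of $Z_X(\zeta)$, which corresponds to Lebesgue measure. By \eqref{eq:central} and \eqref{eq:vol},
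\[
\bar N(X,u)=\frac{\kappa_K}8\int_0^8(u-t)^{K/2}\,dt+o(s)\Psi_K(u)=\Big(1-\frac{2+o(1)}y\Big)\Psi_K(u).
\]

For (ii), fix a smooth $g\colon\RR\to[0,1]$ which is supported in $[-8+\delta/2,-\delta/2]$ and equals $1$ on $[-8+\delta,-\delta]$. Let $\tilde g(t)=\sum_{j\in\ZZ}g(t+8j)$. The function $g(t)-4se^{-s|t|}\tilde g(t)$ has Fourier transform
\[
\hat g(\theta)-\sum_{j\in\ZZ}\hat g(j\pi/4)\frac{s^2}{s^2+(\theta-j\pi/4)^2},
\]
which satisfies the hypotheses of \eqref{eq:kernel}. With $t=|x|^2-u$, we therefore have
\[
4s\,\EE\big[e^{-s|t|}\tilde g(t)\big]=\EE g(t)+o(s/\sqrt K).
\]
The mass to be bounded is at most $Z_X(s)e^{su}\,\EE[e^{-s|t|}\tilde g(t)]$. On the other hand, a point with $-8<t<0$ contributes a fraction $(8+t)/8$ of its mass to $N-\bar N$, so
\[
N(X,u)-\bar N(X,u)\ge c\delta Z_X(s)e^{su}\,\EE g(t).
\]
Since $Z_X(s)e^{su}\asymp\sqrt K\,\Psi_K(u)$, these three relations give (ii).
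\end{proof}

\end{document}
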